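\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\vis}{\operatorname{vis}}

\begin{document}

\title{A Short Proof that Visibility Regions\\ Have VC-Dimension at Most 14}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gilbers and Klein proved that the visibility regions of a simple polygon cannot
shatter 15 points. We give a short, elementary proof of their theorem that needs
no computer. A shattered set has a cyclic order in which every chord of the
polygon cuts off an interval. We color the points $1,2,3,1,2,3,\ldots$ in this
order, and show that for one of the three colors no view point misses exactly
the points of that color.
\end{abstract}

\section{Introduction}

Let $P$ be a simple polygon, regarded as a closed region. Two points of $P$
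\emph{see} each other if the segment between them is contained in $P$. The
\emph{visibility region} $\vis(v)$ consists of all points seen by $v$. A finite
set $S\subset P$ is \emph{shattered} if each of its subsets equals
$\vis(v)\cap S$ for some $v\in P$. The \emph{VC-dimension} $d$ of visibility
regions is the maximum size of a shattered set, taken over all simple polygons.
Since subsets of a shattered set are shattered, an upper bound on $d$ follows
from excluding a single size.

This paper contains a new proof of the following result.

\begin{theorem}[Gilbers and Klein \cite{gk}]\label{main-theo}
No set of 15 points in a simple polygon is shattered. Hence $d\le 14$.
\end{theorem}

Such bounds matter for the art gallery problem. If every point of $P$ sees at
least a $1/r$ fraction of its area, where $r\ge2$, then the $\epsilon$-net
theorem provides $O(d\,r\log r)$ guards that together see all of $P$;
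see~\cite{km}.

\section{Related Work}

Kalai and Matou\v sek~\cite{km} proved that $d$ is finite, and
Valtr~\cite{valtr} obtained $6\le d\le 23$. The proof of
Theorem~\ref{main-theo} in~\cite{gk} allows at most five points inside the
convex hull of $S$ and at most nine on its boundary. It replaces visibility
regions by wedges or half-planes and counts the cells of their arrangements,
building on Isler et al.~\cite{ikdv}. For the boundary points, this replacement
takes a long case analysis.

Recently, Aiger and Har-Peled~\cite{ah} determined the exact value, $d=6$. They
extend the wedge method to reduce the problem to 74 cases, and exclude each case
by a computer-checked SAT refutation. Their bound is stronger than the one proved
here; our contribution is the simplicity of the argument. It uses no wedges and
no arrangements, and it treats all points of $S$ alike.

Several ingredients have predecessors. The use of a cycle of visibility segments
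that encloses a blocked segment goes back to~\cite{km}. The reduction to general
position follows~\cite{gk}, and our three view points are modeled on the view
point in~\cite{gk} that sees every second hull vertex. Left and right windows
are used by Bose, Lubiw and Munro~\cite{blm}. Our cyclic order was suggested by
the geodesic convex hull, see Toussaint~\cite{toussaint}, and Keszegh~\cite{keszegh}
proved an analogue of Lemma~\ref{order-lem} for the extremal vertices of a
pseudohalfplane hypergraph. We assume only the Jordan curve theorem and the
textbook description of a visibility region, which is stated below.

\section{Proof Technique}\label{technique-sec}

Suppose, for a contradiction, that a set $S$ of 15 points is shattered in $P$.
For every $T\subseteq S$ fix a \emph{view point} $v_T$ with $\vis(v_T)\cap S=T$.

\paragraph{General position.}
On each segment $\overline{v_Tp}$ with $p\in S\setminus T$, mark a point outside
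$P$. Replace $P$ by a slightly larger simple polygon that contains the old one
in its interior and still avoids the finitely many marks. Now $\overline{v_Tp}$
lies in the interior of $P$ if $p\in T$, and meets the exterior otherwise. Both
properties survive small perturbations. We may therefore assume, in addition,
that the points of $S$, the view points and the vertices of $P$ are all
distinct, and that no three of them are collinear.

\paragraph{Chords and caps.}
A \emph{chord} is a segment in $P$ that meets the boundary $\partial P$ exactly
in its two endpoints. It cuts $P$ into two closed simple polygons, its
\emph{caps}. A cap is bounded by the chord and a piece of $\partial P$, which we
call its \emph{arc}. We need three observations.
\begin{enumerate}
\item[(F1)] A simple polygon that contains the boundary of another simple
polygon contains all of it, since it has no holes.
\item[(F2)] A segment in $P$ with both endpoints in a cap stays in that cap,
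since it cannot cross the chord twice.
\item[(F3)] If the arc of a cap $C$ is contained in the arc of a cap $D$, then
$C\subseteq D$. This follows from (F2), applied to the chord of $C$, and (F1).
\end{enumerate}

\paragraph{Pockets.}
For a view point $v$, the region $\vis(v)$ has the following standard
description; see, e.g.,~\cite{blm,ghosh}. Whenever a ray from $v$ grazes a
visible reflex vertex, its continuation from this vertex to the next boundary
point is a chord, called a \emph{window} of $v$. The cap of the window that does
not contain $v$ is a \emph{pocket} of $v$. The points of a pocket that $v$ sees
are exactly those on its window, and every point of $P\setminus\vis(v)$ lies in
exactly one pocket. We speak of a \emph{right} or a \emph{left} pocket according
to the side on which it is attached to its window, looking along the ray from
$v$. By general position, windows contain neither view points nor points of $S$.

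\medskip
The proof has two steps. In Section~\ref{order-sec} we arrange $S$ in a cycle
that every chord cuts in at most two places. In Section~\ref{three-sec} we find
three chords such that among any three consecutive points, some two are
separated by one of these chords. This is impossible, because six cuts cannot
break a cycle of 15 points into pieces of size at most two.

\section{A cyclic order}\label{order-sec}

By an \emph{interval} of a cyclic order we mean a set of consecutive elements,
possibly none or all of them.

\begin{lemma}\label{order-lem}
There is a cyclic order on $S$ such that, for every chord avoiding $S$, each of
its two caps meets $S$ in an interval.
\end{lemma}

\begin{proof}
For $p\in S$, let $C_p$ be the pocket of $v_{S\setminus\{p\}}$ that contains
$p$. Then $C_p\cap S=\{p\}$. Let the arc of $C_p$ run counterclockwise from
$s_p$ to $t_p$. By (F3), none of these arcs contains another. Nor do two of them
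cover $\partial P$, for then, again by (F3), their caps would cover $P$ and
hence all of $S$. In particular, the starting points $s_p$ are distinct. We give
$S$ the cyclic order in which they appear on $\partial P$.

Let $X$ and $Y$ be the caps of a chord that avoids $S$.

\begin{claim}\label{order-claim}
Let $a\in S\cap X$ and $b\in S\cap Y$. If $s_a$ and $s_b$ both lie on the arc of
$X$, then $s_a$ comes first when this arc is traversed counterclockwise.
\end{claim}

Suppose that $s_b$ comes first. The arc of $C_b$ extends beyond $s_a$, since
otherwise (F3) would give $b\in X$. As the arcs of $C_a$ and $C_b$ are not
nested and do not cover $\partial P$, the points $s_b,s_a,t_b,t_a$ are distinct
and appear in this counterclockwise order. So the chords of $C_a$ and $C_b$
cross in a point $z$ and divide $P$ into four simple polygons; see
Figure~\ref{order-fig}. The point $b\in C_b\setminus C_a$ lies in the polygon
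$B$ bounded by $\overline{zs_b}$, $\overline{zs_a}$ and the arc from $s_b$ to
$s_a$. The point $a\in C_a\setminus C_b$ lies in the polygon $A$ bounded by
$\overline{zt_b}$, $\overline{zt_a}$ and the arc from $t_b$ to $t_a$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\fill[gray!20] (0,0) -- (225:1.6) arc (225:315:1.6) -- cycle;
\fill[gray!20] (0,0) -- (45:1.6) arc (45:135:1.6) -- cycle;
\draw[thick] (0,0) circle (1.6);
\draw (225:1.6) -- (45:1.6);
\draw (315:1.6) -- (135:1.6);
\draw[dashed] (-1.549,0.4) -- (1.549,0.4);
\fill (0,0) circle (1.3pt);
\node at (0.3,0) {$z$};
\node at (225:1.9) {$s_b$};
\node at (315:1.9) {$s_a$};
\node at (45:1.9) {$t_b$};
\node at (135:1.9) {$t_a$};
\node at (0,1.05) {$A$};
\node at (0,-1.05) {$B$};
\node at (-1.15,0.1) {$X$};
\node at (-1.15,0.68) {$Y$};
\end{tikzpicture}
\caption{The polygon $P$ is drawn as a disk, and the dashed chord separates $X$
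from $Y$. Depending on the position of $z$, we have $B\subseteq X$ or
$A\subseteq Y$.}
\label{order-fig}
\end{figure}

If $z\in X$, then $\partial B\subseteq X$ by (F2), so $b\in X$ by (F1). If
$z\notin X$, then $\overline{zt_b}$ and $\overline{zt_a}$ avoid $X$ by (F2),
because $s_b,s_a\in X$. The arc from $t_b$ to $t_a$ avoids $X$, too, since the
arc of $X$ is connected and contains $s_a$ but neither $t_a$ nor $t_b$. Thus
$\partial A\subseteq Y$, and $a\in Y$ by (F1). Either conclusion contradicts the
choice of $a$ and $b$, which proves Claim~\ref{order-claim}.

Label each $s_p$ with the cap, $X$ or $Y$, that contains $p$. By
Claim~\ref{order-claim}, the labels along the arc of $X$ read
$X\cdots X\,Y\cdots Y$. By symmetry, those along the arc of $Y$ read
$Y\cdots Y\,X\cdots X$. Hence equal labels are consecutive around $\partial P$.
\end{proof}

\section{Three view points}\label{three-sec}

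Color the 15 points $1,2,3,1,2,3,\ldots$ in the order of Lemma~\ref{order-lem}.
Any three cyclically consecutive points have different colors. Let $S_i$ be the
set of the five points of color $i$, and put $u_i:=v_{S\setminus S_i}$. We split
$S_i$ into the set $R_i$ of points in right pockets of $u_i$ and the set $L_i$
of points in left pockets of $u_i$.

\begin{lemma}\label{pair-lem}
Let $i\ne j$.
\begin{enumerate}
\item[(i)] If $u_i$ sees $u_j$, then some chord avoiding $S$ has $R_i\cup L_j$
in one cap and $L_i\cup R_j$ in the other.
\item[(ii)] If $u_i$ does not see $u_j$ then, after exchanging $i$ and $j$ if
necessary, $|R_i|\le1$ and $|L_j|\le1$.
\end{enumerate}
\end{lemma}

We first show how this lemma implies the theorem.

\begin{proof}[Proof of Theorem~\ref{main-theo}]
For all $i\ne j$ we have
\begin{equation}\label{balance}
4\le |R_i|+|R_j|\le 6 .
\end{equation}
Indeed, since $|R_j|=5-|L_j|$, this says that $|R_i|$ and $|L_j|$ differ by at
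most one. In case~(ii) of Lemma~\ref{pair-lem} this is immediate. In case~(i) it
holds because $R_i\cup L_j$ consists of the points of colors $i$ and $j$ in an
interval, and these two colors alternate.

Subtracting two instances of~(\ref{balance}) shows that any two of
$|R_1|,|R_2|,|R_3|$ differ by at most two. In case~(ii), however, $|R_i|\le1$
and $|R_j|\ge4$. So case~(i) applies to all three pairs of colors, and provides
three chords.

By Lemma~\ref{order-lem}, each of these chords separates at most two pairs of
cyclic neighbors. Together they cut the cycle into at most six intervals. As
$15>6\cdot2$, there are three consecutive points no two of which are separated
by any of the chords. Two of these points both lie in $R_1\cup R_2\cup R_3$, or
both in $L_1\cup L_2\cup L_3$. Their colors $i$ and $j$ are different, and the
chord for these colors separates $R_i$ from $R_j$ and $L_i$ from $L_j$. This is
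a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{pair-lem}]
Let $H_{ij}$ be the open half-plane to the right of the line directed from $u_i$
to $u_j$, so that $H_{ji}$ is the opposite one. Call a point of $S_i$
\emph{exceptional} if it lies in the same pocket of $u_i$ as $u_j$. Likewise, a
point of $S_j$ is exceptional if it lies in the same pocket of $u_j$ as $u_i$.

\begin{claim}\label{side-claim}
If $p\in R_i\cup L_j$ is not exceptional, then $p\in H_{ij}$, and $H_{ij}$
contains a point seen by both $u_i$ and $u_j$. The same holds with $i$ and $j$
exchanged.
\end{claim}

Let $p\in R_i$. The view point $u_j$ sees $p$ from outside the pocket of $u_i$
that contains $p$. Hence $\overline{u_jp}$ crosses the window of this pocket in
a point $m$, which is seen by both $u_i$ and $u_j$; see Figure~\ref{side-fig}.
Since the segment enters a right pocket, its starting point $u_j$ lies to the
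left of the line directed from $u_i$ to $m$. Equivalently, $m\in H_{ij}$. As $p$
lies on the ray from $u_j$ through $m$, we also have $p\in H_{ij}$. For
$p\in L_j$, the mirror image of this argument places $m$ and $p$ to the left of
the line directed from $u_j$ to $u_i$, that is, again in $H_{ij}$. This proves
Claim~\ref{side-claim}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\fill[gray!20] (0,1) -- (2,1.3) -- (2,3) -- (0,3) -- cycle;
\draw[thick] (-3,-0.7) -- (1.6,-0.7) -- (1.6,0.6) -- (0,1) -- (2,1.3)
   -- (2,3) -- (-3,3) -- cycle;
\draw[dotted] (-3.5,0) -- (2.4,0);
\draw (0,0) -- (0,1);
\draw[dashed] (0,1) -- (0,3);
\draw (-2,0) -- (1,2.55);
\fill (0,0) circle (1.5pt) node[below] {$u_i$};
\fill (-2,0) circle (1.5pt) node[below] {$u_j$};
\fill (0,1.7) circle (1.5pt) node[above left] {$m$};
\fill (1,2.55) circle (1.5pt) node[right] {$p$};
\end{tikzpicture}
\caption{The view point $u_j$ looks into a right pocket of $u_i$ through its
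window. The half-plane $H_{ij}$ lies above the dotted line.}
\label{side-fig}
\end{figure}

(i) If $u_i$ sees $u_j$, no point is exceptional. By Claim~\ref{side-claim},
$R_i\cup L_j\subset H_{ij}$ and $L_i\cup R_j\subset H_{ji}$. By general
position, $\overline{u_iu_j}$ extends to a chord avoiding $S$. Every point of
$S_i\cup S_j$ is joined to $u_i$ or $u_j$ by a segment in $P$ that has no other
point on the line of this chord. Therefore $R_i\cup L_j$ lies in the cap
attached to the chord on the side of $H_{ij}$, and $L_i\cup R_j$ lies in the
other cap.

(ii) Suppose that $u_i$ does not see $u_j$. If points $m\in H_{ij}$ and
$m'\in H_{ji}$ were each seen by both view points, then by (F1) the simple
quadrilateral $u_i\,m\,u_j\,m'$ would lie in $P$, and so would its inner
diagonal $\overline{u_iu_j}$. Thus one of the half-planes, say $H_{ij}$,
contains no point seen by both. By Claim~\ref{side-claim}, all points of
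$R_i\cup L_j$ are exceptional. In particular, $R_i$ is contained in a single
pocket of $u_i$. The points of $S$ in this pocket form an interval, by
Lemma~\ref{order-lem}, and they all have color $i$. Hence $|R_i|\le1$. In the
same way, $|L_j|\le1$.
\end{proof}

\section{Conclusions}

The proof uses only 18 of the $2^{15}$ view points. The fifteen that miss a
single point determine the cyclic order, and three more give the contradiction.
Aiger and Har-Peled~\cite{ah} ask for a short geometric proof of $d\le6$. We have
not answered this question. It would be interesting to know how close one can
get by comparing more view points along the order of Lemma~\ref{order-lem}.

\end{document}
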